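\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand*{\dd}{\mathrm{d}}
\newcommand*{\te}{\mathrm{e}}
\newcommand*{\cA}{\mathcal A}
\newcommand*{\cC}{\mathcal C}
\newcommand*{\cF}{\mathcal F}
\newcommand*{\cG}{\mathcal G}
\newcommand*{\cH}{\mathcal H}
\newcommand*{\cL}{\mathcal L}
\newcommand*{\cT}{\mathcal T}
\newcommand*{\cV}{\mathcal V}
\newcommand*{\bbE}{\mathbb E}
\newcommand*{\bbP}{\mathbb P}
\newcommand*{\bbN}{\mathbb N}
\newcommand*{\bbR}{\mathbb R}
\newcommand*{\bbZ}{\mathbb Z}
\newcommand*{\EE}{\mathsf E}
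\newcommand*{\PP}{\mathsf P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Poi}{Poi}

\begin{document}
\title[Coupling and tracking on percolation clusters]{Coupling and tracking of random walks on percolation clusters: a phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{co-adapted coupling, Markovian coupling, tracking error, supercritical percolation, random conductance model, Bellman inequality}
\subjclass[2020]{60J27, 60K37, 60K35, 93E20}

\begin{abstract}
Can a co-adapted (for instance, Markovian) coupling make two random walks on the infinite cluster of bond percolation on $\bbZ^d$, $d\geq3$, meet? We show that the answer changes when $1-p$ is of order $d^{-2}$. If $1-p\leq c/d^2$, a combination of mirror and synchronous couplings succeeds almost surely. If $1-p\geq C/d^2$ and $p$ is bounded away from zero, no co-adapted coupling from distant starting points is successful, even one that knows the whole cluster. In this phase the best meeting probability decays as a power of the initial distance, with exponent of order $d\sqrt{1-p}$, and the least mean square tracking error at time $T$ is of order $d(1-p)T$. The same results hold for two-valued conductances arbitrarily close to a constant. In particular, the parabolic Harnack inequality does not imply the existence of successful co-adapted couplings, even on $\bbZ^d$.
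\end{abstract}

\maketitle

%=====================================================================
\section{Introduction}

Let $X$ and $Y$ be random walks on a graph, defined on one filtered probability space $(\Omega,(\cF_t)_{t\geq0},\cF,\PP)$. They form a \textit{co-adapted coupling} if each is an $(\cF_t)$-Markov chain with the prescribed transition rates, so that neither can see the future of the other. Markovian couplings, given by joint transition rates with the correct marginals, are of this kind. The coupling is \textit{successful} if
$$\tau:=\inf\{t\geq0:X_t=Y_t\}$$
is almost surely finite. On $\bbZ^d$ the \textit{synchronous coupling} keeps $X-Y$ constant, and the \textit{mirror coupling}, applied in each coordinate after an adjustment of parities, is successful (see e.g.~\cite{Lindvall}). Both rely on exact symmetries of the lattice. This paper finds, up to a constant factor, how much random disorder it takes to defeat every co-adapted coupling.

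\subsection{Problems}
Fix $d\geq3$, $p\in(0,1)$ and $\kappa\in\{0\}\cup[1/2,1)$. Let the edges of $\bbZ^d$ be independently \textit{open}, with probability $p$, or \textit{closed}, with probability $q:=1-p$. The conductance $\omega(x,y)$ of an edge is $1$ if it is open and $\kappa$ if it is closed. We write $\bbP$ for the law of $\omega$ and measure the disorder by
$$\Delta:=(1-\kappa)(1-p).$$
The main case is $\kappa=0$, which is Bernoulli percolation. There $p$ will always be supercritical and $\cC$ denotes the infinite open cluster. For $\kappa>0$ we put $\cC:=\bbZ^d$. The (variable speed) random walk on $\cC$ has generator
$$Qf(x):=\sum_{y\sim x}\omega(x,y)(f(y)-f(x))$$
and symmetric transition probabilities $P_t(x,y)$.

For fixed $\omega$ and $x,y\in\cC$, let $\cV(x,y)$ be the class of all co-adapted couplings with $X_0=x$ and $Y_0=y$. The filtered space is arbitrary and the coupling may depend on all of $\omega$. The tracking and coupling problems are to determine
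\begin{align*}
\textbf{(T)}\qquad v_T(x,y)&:=\inf_{\cV(x,y)}\EE\left[|X_T-Y_T|^2\right],\\
\textbf{(C)}\qquad\ m(x,y)&:=\sup_{\cV(x,y)}\PP\left[\tau<\infty\right].
\end{align*}

Jacka and Mijatovi\'c~\cite{JM} solved problems of this type for real stochastic integrals whose volatility is governed by an $(\cF_t)$-Markov chain. They showed that generalised mirror and synchronous couplings are extremal. Their proof rests on the independence of the chain from every available Brownian motion, and they gave counterexamples in which the volatility depends on the driving noise. In harmonic coordinates our walk is also a martingale with switching volatility. Here, however, the regime is the environment around the walker, so it is determined by the path. A controller who knows $\omega$ may therefore try to steer the two walks into matching regimes. The main work of the paper is to limit what such steering can achieve.

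\subsection{Results}
Fix any $p_0\in(0,1)$. We distinguish weak and strong disorder:
\begin{align}
&\Delta\leq c_0\,d^{-2},\tag{W}\label{W}\\
&\Delta\geq C_0\,d^{-2}\quad\text{and}\quad p\geq p_0.\tag{S}\label{S}
\end{align}
The following theorems hold for a sufficiently small absolute constant $c_0>0$, a sufficiently large $C_0=C_0(p_0)$, and constants $c,C\in(0,\infty)$ that depend only on $p_0$.

\begin{theorem}\label{thm:tracking}
For $\bbP$-almost every $\omega$ the following holds.
\begin{enumerate}[(a)]
\item Under~\eqref{W}, $v_T(x,y)/T\to0$ as $T\to\infty$, for all $x,y\in\cC$.
\item Under~\eqref{S}, for every $x\in\cC$ and all but finitely many $y\in\cC$,
$$c\,d\Delta\,T\ \leq\ v_T(x,y)\ \leq\ C\,d\Delta\,T\qquad\text{for all large $T$.}$$
\end{enumerate}
\end{theorem}

Our main result concerns Problem~\textbf{(C)}.

\begin{theorem}\label{thm:coupling}
For $\bbP$-almost every $\omega$ the following holds.
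\begin{enumerate}[(a)]
\item Under~\eqref{W}, $\cV(x,y)$ contains a successful coupling for all $x,y\in\cC$.
\item Under~\eqref{S}, for every $x\in\cC$ and all but finitely many $y\in\cC$,
$$|x-y|^{-Cd\sqrt\Delta}\ \leq\ m(x,y)\ \leq\ |x-y|^{-cd\sqrt\Delta}.$$
In particular, no coupling in $\cV(x,y)$ is successful.
\end{enumerate}
\end{theorem}

\begin{remarks}
\begin{enumerate}[(i)]
\item For each fixed $p<1$, part~(b) applies to percolation in all high dimensions. Yet the cluster has Gaussian heat kernel bounds and the Liouville property~\cite{Barlow}, and satisfies a large-scale parabolic Harnack inequality and a local limit theorem~\cite{BH}. Successful couplings that look into the future exist in both phases (see Section~\ref{sec:counter}). The transition is thus specific to co-adapted couplings. In the plane, independent walks on the cluster already collide infinitely often~\cite{BPS,CC}.
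\item Under~\eqref{S}, the synchronous coupling attains the upper bound in Theorem~\ref{thm:tracking}, and repeated coordinatewise mirror couplings (or, for $\Delta$ of order one, independent walks) attain the lower bound in Theorem~\ref{thm:coupling}. Knowledge of the environment therefore improves the tracking error and the meeting exponent by at most a constant factor.
\item Co-adapted couplings are known to be slower than maximal couplings~\cite{Griffeath} in many settings; see~\cite{BanK,BK,KR}. Kendall~\cite{Kendall} stresses that regularity theory does not by itself provide a successful one. Sufficient conditions for diffusions go back to~\cite{CL,LR}. In balanced random environments, couplings of exit distributions, which need not be co-adapted, were used in~\cite{BCDG} to prove a Harnack inequality. We know of no earlier result on the existence of successful co-adapted couplings on percolation clusters with $d\geq3$.
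\item The induction on scales in Section~\ref{subsec:regimes} is inspired by the work of Kalikow~\cite{Kalikow} and Heicklen and Hoffman~\cite{HH} on random walk in random scenery, and iterated transport distances are Vershik's tool~\cite{Vershik}. Self-similar solutions for the control of a variance, related to Lemma~\ref{lem:bellman}, appear in~\cite{AT,McNamara}. The homogenisation estimates that we quote are due to Dario~\cite{Dario} and Dario and Gu~\cite{DG}.
\item We do not prove monotonicity in $\Delta$, so the transition is located within a window of order $d^{-2}$ and not at a single point. Percolation near $p_c$, and strong disorder in low dimensions, remain open.
\end{enumerate}
\end{remarks}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects estimates for a single walk. Section~\ref{sec:tracking} shows that under~\eqref{S} the regimes of the two walks cannot be matched, deduces constraints on the covariance of their difference, and solves the resulting Bellman inequality. This proves Theorem~\ref{thm:tracking}(b) and the upper bound in Theorem~\ref{thm:coupling}(b). Section~\ref{sec:coupling} constructs the couplings needed for the remaining assertions. Section~\ref{sec:counter} records two counterexamples. Appendix~\ref{sec:app} proves the lemmas of Section~\ref{sec:prelim}.

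%=====================================================================
\section{Preliminaries}\label{sec:prelim}

\subsection{Regimes, fields and clocks}
We write $|\cdot|$ for the Euclidean norm, $|\cdot|_1$ for the $\ell^1$ norm, and $B(x,r)$ for the closed $\ell^1$ ball in $\bbZ^d$. Constants $c,C$ depend at most on $p_0$, and are absolute where $p_0$ plays no role. Constants $c_*,C_*$ and the terms $O(\cdot)$, $o(\cdot)$ may also depend on $d,p,\kappa$, on $\omega$ and on other fixed parameters, but never on the coupling.

Put $\theta:=\bbP[0\in\cC]$ and $\bbP_0:=\bbP[\,\cdot\,|\,0\in\cC]$. We may assume throughout that $\theta\geq1/2$. Under~\eqref{W} this follows from Peierls' argument in a coordinate plane. Under~\eqref{S} we have $d\geq\sqrt{C_0}$, so $d$ is as large as we wish. The origin then lies in many edge-disjoint copies of a lattice $\bbZ^k$ with $p_c(\bbZ^k)<p_0$.

The \textit{regime} at $x$ is the vector $Z(x)\in\{0,1\}^d$, where $Z_i(x)=1$ if the edge $\{x,x+e_i\}$ is closed. These vectors are i.i.d.\ and determine $\omega$. A \textit{field} is a measurable function $f(x)=f(x,\omega)$ with $f(x,\omega)=f(0,\omega(x+\cdot))$. It has \textit{range} $r$ if $f(0)$ is determined by the values of $Z$ on $B(0,r)$.

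The walk can be driven by $2d$ independent Poisson clocks of rate one, indexed by the unit vectors $e$, whose rings carry independent uniform marks in $[0,1]$. When clock $e$ rings, a walker at $z$ moves to $z+e$ if the mark is less than $\omega(z,z+e)$. Let $\Pi_t$ be the number of rings up to time $t$ and $S_t$ the sum of their directions. Thus $S$ is a simple random walk on $\bbZ^d$. With $\hat P:=I+Q/(2d)$, define
$$P^{[n]}_t:=\sum_{k\leq n}\PP[\Pi_t=k]\,\hat P^k\leq P_t.$$
The measure $P^{[n]}_t(x,\cdot)$ is supported on $B(x,n)$ and is determined by $Z$ on this ball. Since $\hat P$ is symmetric and stochastic, every field $f\geq0$ satisfies
\begin{equation}\label{eq:stationary}
\bbE_0\hat P^kf(0)=\bbE_0P_tf(0)=\bbE_0f(0).
\end{equation}

Condition a co-adapted coupling on an event in $\cF_s$ on which $(X_s,Y_s)=(x',y')$. The pair observed from time $s$ onwards then belongs to $\cV(x',y')$. Hence a bound on an expectation that holds throughout $\cV(x',y')$ also holds conditionally on $\cF_s$, on the event $\{(X_s,Y_s)=(x',y')\}$. We use this without further comment.

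\subsection{Homogenisation}
We quote two results. Both are proved for i.i.d.\ conductances in $\{0\}\cup[\lambda,1]$, $\lambda>0$, whose positive values percolate supercritically. Their constants are deterministic.

The first is~\cite[Thm~1]{DG}, with $\delta=1/4$. There are $s>0$ and random times $T(x)$, with $\bbP[T(x)\geq t]\leq C_*\exp(-t^s/C_*)$, such that for $x,y\in\cC$ and $t\geq\max\{T(x),|x-y|_1\}$,
\begin{equation}\label{eq:LCLT}
\left|P_t(x,y)-\theta^{-1}\bar p_t(x-y)\right|\leq C_*t^{-d/2-1/4}\exp\left(-|x-y|^2/(C_*t)\right).
\end{equation}
Here $\bar p_t$ is the transition density of a non-degenerate isotropic Brownian motion.

The second concerns the corrector $\chi:\cC\to\bbR^d$. This is the sublinear function, unique up to an additive constant, for which $\Phi(x):=x+\chi(x)$ satisfies $Q\Phi=0$. Its increments are stationary. By~\cite[Thm~1]{Dario}, for $d\geq3$ there is $s>0$ such that for all $x,y\in\bbZ^d$,
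\begin{equation}\label{eq:corrector}
\bbE\exp\left(\left(|\chi(x)-\chi(y)|I_{\{x,y\in\cC\}}/C_*\right)^s\right)\leq2.
\end{equation}
By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:polylog}
|\chi(x)|\leq C_*(\log(2+|x|))^{C_*}\qquad\text{for all }x\in\cC.
\end{equation}

We say that a statement about an integer $n$ and one or two starting points holds \textit{uniformly} if, for almost every $\omega$ and every $A<\infty$, it holds for all large $n$ and all starting points in $\cC\cap B(0,n^A)$. For example, \eqref{eq:LCLT} and the Borel--Cantelli lemma show that for each $\varepsilon>0$, uniformly,
\begin{equation}\label{eq:trial}
\sum_zP_{r^2}(x,z)P_{r^2}(y,z)=P_{2r^2}(x,y)\geq c_*r^{-d}\qquad\text{if }r\geq\max\{n^\varepsilon,|x-y|\}.
\end{equation}

\begin{lemma}\label{lem:average}
Let $f_n$ be fields of range $n^{1/10}$ with $\|f_n\|_\infty=O(n^{1/20})$. Then, uniformly,
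$$\sup_{n^{3/4}\leq t\leq n}\left|P_tf_n(x)-\bbE_0f_n(0)\right|=o(1).$$
\end{lemma}

\subsection{The martingales}
Let $b(x):=\sum_e\omega(x,x+e)e$ be the local drift, and set
\begin{align*}
N_t&:=X_t-X_0-\int_0^tb(X_s)\,\dd s,\\
K_t&:=\chi(X_t)-\chi(X_0)+\int_0^tb(X_s)\,\dd s.
\end{align*}
Since $Q\chi=-b$, both are square-integrable martingales in any filtration in which $X$ is Markov, and $\Phi(X_t)-\Phi(X_0)=N_t+K_t$. Write $\omega_i:=\omega(0,e_i)$ and $\nabla_if:=f(e_i)-f(0)$, and let
$$\Gamma:=\bbE\Big[I_{\{0\in\cC\}}\sum_{i=1}^d\omega_i(\nabla_i\chi_1)^2\Big]$$
be the energy of the first component of the corrector.

\begin{lemma}\label{lem:energy}
We have $\Gamma\leq C\Delta$ with an absolute constant $C$. Moreover, for every $\delta>0$ there is $d_0=d_0(p_0,\delta)$ such that $\Gamma\leq\delta\Delta$ whenever $p\geq p_0$ and $d\geq d_0$.
\end{lemma}

For a walk driven by clocks, let $\xi_t:=X_t-X_0-S_t$ be its deviation from the free walk.

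\begin{lemma}\label{lem:moments}
Uniformly, for all $v\in\bbR^d$ and with an absolute constant $C$,
\begin{align}
\EE_x(v\cdot K_n)^2&\leq(16\Gamma+o(1))|v|^2n,\label{eq:K}\\
\EE_x|\xi_n|^{2d}&\leq(Cd\Delta n)^d.\label{eq:xi}
\end{align}
\end{lemma}

%=====================================================================
\section{Tracking}\label{sec:tracking}

In this section we assume~\eqref{S}. Since $d^2\geq qd^2\geq C_0$, increasing $C_0$ makes both $d$ and $qd^2$ as large as we wish in terms of $p_0$.

\subsection{The regimes cannot be matched}\label{subsec:regimes}
Two independent regimes differ in $2pqd$ coordinates on average. We show that a controller can reduce this number by no more than a constant factor.

\begin{proposition}\label{prop:regimes}
There is $c_2=c_2(p_0)\in(0,1)$ such that, uniformly, if $|x-y|_1\geq n^3$ then every coupling in $\cV(x,y)$ satisfies
$$\EE|Z(X_t)-Z(Y_t)|_1\geq c_2qd\qquad\text{for all }t\in[n/2,n].$$
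\end{proposition}

For $F:\cC^2\to[0,\infty)$, let $\cT_tF(x,y)$ be the infimum of $\EE F(U,V)$ over all pairs $(U,V)$ with marginal laws $P_t(x,\cdot)$ and $P_t(y,\cdot)$. Every co-adapted coupling satisfies
\begin{equation}\label{eq:dp}
\EE F(X_{s+t},Y_{s+t})\geq\EE\,\cT_tF(X_s,Y_s).
\end{equation}
We bound iterates of these operators from below, keeping two kinds of error apart. An error that depends on one walker only is controlled by the marginal law, so it need only be small on average. An error that depends on the pair might be sought out by the controller, so it must become extremely rare.

\begin{definition}
An \textit{$(\alpha,r,\varepsilon)$-certificate} for a random function $F:\cC^2\to[0,\infty)$ consists of a field $a$ and a random set of \textit{bad} pairs $(x,y)\in(\bbZ^d)^2$ with $|x-y|_1>2r$, such that:
\begin{enumerate}[(i)]
\item $a$ takes values in $[0,1]$, has range $r+d$, and $\bbE_0a(0)\leq\alpha$;
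\item the event that $(x,y)$ is bad is determined by $Z$ on $B(x,r)\cup B(y,r)$ and has $\bbP$-probability at most $\varepsilon$;
\item $F(x,y)\geq1-a(x)-a(y)$ whenever $x,y\in\cC$, $|x-y|_1>2r$ and $(x,y)$ is not bad.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:boost}
Suppose that $F$ has an $(\alpha,r,\varepsilon)$-certificate. For $t>0$ and $n,m\in\bbN$ put
$$H(x):=\PP[\Pi_t>n]+\max_{z_1,\ldots,z_m\in\bbZ^d}P_t^{[n]}\Big(x,\bigcup_{j\leq m}B(z_j,2r)\Big).$$
Then $\cT_tF$ has an $\big(\alpha+\bbE_0H(0),\ r+n,\ (|B(0,n)|^2\varepsilon)^m\big)$-certificate.
\end{lemma}

\begin{proof}
Let $|x-y|_1>2(r+n)$. Declare $(x,y)$ bad for the new certificate if $B(x,n)\times B(y,n)$ contains $m$ old bad pairs $(u_j,v_j)$ with $|u_i-u_j|_1>2r$ and $|v_i-v_j|_1>2r$ for $i\neq j$. The balls of radius $r$ around these $2m$ points are disjoint. Independence and a union bound give~(ii).

If $(x,y)$ is not bad, a maximal family of this kind has fewer than $m$ members. By maximality, every old bad pair $(u,v)\in B(x,n)\times B(y,n)$ has $u\in\bigcup_jB(u_j,2r)$ or $v\in\bigcup_jB(v_j,2r)$. Let $O_x:=B(x,n)^c\cup\bigcup_jB(u_j,2r)$, and define $O_y$ in the same way. As $F\geq0$, we obtain
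$$F(u,v)\geq1-\max\{a(u),I_{O_x}(u)\}-\max\{a(v),I_{O_y}(v)\}\qquad\text{for all }u,v\in\cC.$$
The expectation of the right-hand side depends only on the marginals. Hence~(iii) holds with the field $\min\{1,P_t^{[n]}a+H\}$. This field satisfies~(i) by~\eqref{eq:stationary}.
\end{proof}

The induction starts at time $1/d$, when each walk has made about one step. This is where the condition on $qd^2$ first enters: it ensures that many neighbours of a typical site have a non-zero regime.

\begin{lemma}\label{lem:base}
There are $c_3>0$ and an integer $r_0\geq6$, depending only on $p_0$, with the following property. Let
$$F(x,y):=|Z(x)-Z(y)|_1/(c_3qd).$$
For every $A<\infty$, if $C_0$ is large enough in terms of $p_0$ and $A$, then $F_0:=\cT_{1/d}F$ has a $(1/40,r_0,d^{-A})$-certificate.
\end{lemma}

\begin{proof}
\textit{Step 1: a family of regimes.} Put $\mu:=qd$ and $\mu_0:=10^{-12}p_0^2$. Define $\rho>0$ and $\cA\subset\{0,1\}^d$ by
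\begin{align*}
\rho&:=1,&\cA&:=\{\sigma:\sigma\neq0\},&&\text{if $\mu\leq\mu_0$ (sparse case),}\\
\rho&:=p\mu/2,&\cA&:=\{\sigma:|\sigma|_1\geq\rho+2\},&&\text{if $\mu>\mu_0$ (dense case).}
\end{align*}
Call $\sigma$ and $\sigma'$ \textit{close} if $|\sigma-\sigma'|_1<\rho$. No element of $\cA$ is close to $0$. The probability $\pi:=\bbP[Z(0)\in\cA]$ is at least $\mu/2$ in the sparse case. In the dense case $\pi\geq c$, by Chebyshev's inequality if $\mu\geq100$ and by Poisson approximation otherwise. In both cases
\begin{equation}\label{eq:pi}
\pi\geq c\min\{1,\mu\}\geq c\,\bbP[Z(0)\neq0],\qquad\pi\rho\geq c\mu,\qquad\pi d\geq c\sqrt{C_0}.
\end{equation}

Let $\zeta:=\max_\sigma\bbP[Z(0)\in\cA,\ Z(0)\text{ is close to }\sigma]$. In the sparse case $\zeta\leq q$. In the dense case, two elements of $\cA$ that are close to the same $\sigma$ differ in fewer than $p\mu$ coordinates, and therefore have at least three ones in common. Apply this to two independent regimes, whose distance is binomial with mean $2p\mu$. A Chernoff bound and a union bound give
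$$\zeta^2\leq\min\{\te^{-p\mu/4},\ \mu^6d^{-3}\}\leq d^{-5/2}$$
for large $d$; use the second bound if $\mu\leq d^{1/12}$ and the first otherwise.

\textit{Step 2: errors of one walker.} Let $\nu_y$ be the image of $P^{[r_0]}_{1/d}(y,\cdot)$ under $Z$. Call $y$ \textit{typical} if
\begin{gather}
\nu_y(\sigma\neq0)\leq400\mu,\label{eq:typ1}\\
\big(P^{[d]}_{1/d}-P^{[r_0]}_{1/d}\big)\big(y,\{z:Z(z)\neq0\}\big)\leq p\pi/256,\label{eq:typ2}\\
\#\{j:Z_j(y)=0,\ Z(y+e_j)\in\cA\}\geq p\pi d/2.\label{eq:typ3}
\end{gather}
At $y=0$, each condition fails with $\bbP_0$-probability at most $1/200$. For~\eqref{eq:typ1} this follows from~\eqref{eq:stationary} and Markov's inequality. By~\eqref{eq:stationary} and~\eqref{eq:pi}, the left-hand side of~\eqref{eq:typ2} has mean at most $C\pi\,\PP[\Poi(2)>r_0]$, and we choose $r_0$ accordingly. The count in~\eqref{eq:typ3} is binomial under $\bbP$, with mean $p\pi d$, which is large by~\eqref{eq:pi}. Let $a$ be the indicator of the sites that are not typical. It has range $d$ and $\bbE_0a(0)\leq1/40$.

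\textit{Step 3: errors of the pair.} Call $\sigma\in\cA$ \textit{heavy for $y$} if the regimes close to $\sigma$ have $\nu_y$-mass greater than $1/(16d)$. For $|x-y|_1>2r_0$, declare $(x,y)$ bad if~\eqref{eq:typ1} holds at $y$ and at least $p\pi d/4$ of the regimes $Z(x+e_j)$, $1\leq j\leq d$, are heavy for $y$.

Given $Z$ on $B(y,r_0)$, these regimes are independent. By Markov's inequality, each is heavy with probability
$$\eta\leq16d\,\zeta\,\nu_y(\sigma\neq0).$$
The binomial tail bound shows that the conditional probability of being bad is at most $(4\te\eta/(p\pi))^{p\pi d/4}$. In the dense case $\eta\leq16d^{-1/4}$, so this is at most $\te^{-cd}$. In the sparse case~\eqref{eq:typ1} gives $\eta\leq6400\mu^2$, so that $4\te\eta/(p\pi)\leq\sqrt\mu$. With $M:=qd^2$ we have $\log d=\log(M/\mu)\leq(1+\log M)\log(1/\mu)$, and the probability is at most
$$\mu^{p_0M/16}\leq d^{-p_0M/(16(1+\log M))}.$$
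Both bounds are at most $d^{-A}$ if $C_0$ is large.

\textit{Step 4: the transport cost.} Let $x,y\in\cC$ be typical and $(x,y)$ not bad. There is then a set $J$ of at least $p\pi d/4$ indices $j$ for which the edge $\{x,x+e_j\}$ is open and $Z(x+e_j)$ lies in $\cA$ but is not heavy for $y$. Let $(U,V)$ have marginals $P_{1/d}(x,\cdot)$ and $P_{1/d}(y,\cdot)$. For each $j\in J$,
$$\PP[U=x+e_j]\geq\te^{-2}/d\geq1/(8d).$$
On the other hand, by~\eqref{eq:typ2}, the probability that $Z(V)$ is close to $Z(x+e_j)$ for some $j\in J$ is at most
$$\frac{|J|}{16d}+\frac{p\pi}{256}+\PP[\Poi(2)>d]\leq\frac{|J|}{16d}+\frac{p\pi}{128}.$$
Hence $|Z(U)-Z(V)|_1\geq\rho$ with probability at least $|J|/(16d)-p\pi/128\geq p\pi/128$. By~\eqref{eq:pi}, $\EE|Z(U)-Z(V)|_1\geq c_3qd$ for a suitable $c_3$, that is, $F_0(x,y)\geq1$.
\end{proof}

To apply Lemma~\ref{lem:boost} repeatedly, we need a heat kernel bound with no dependence on $d$. The following standard one suffices:
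\begin{equation}\label{eq:nash}
P_t(x,y)\leq2t^{-1/2}\qquad\text{for all }x,y\in\cC,\ t>0.
\end{equation}
Indeed, for $f\in\ell^2(\cC)$, summing the increments of $f^2$ along an infinite self-avoiding path in $\cC$ from $x$ gives $f(x)^2\leq2\|f\|_2(2\langle f,-Qf\rangle)^{1/2}$. If $f=P_{t/2}g$ and $\|g\|_2=1$, the spectral theorem gives $\langle f,-Qf\rangle\leq1/(\te t)$. Thus $\|P_{t/2}(x,\cdot)\|_2^2\leq2t^{-1/2}$, and~\eqref{eq:nash} follows by the Cauchy--Schwarz inequality.

\begin{proof}[Proof of Proposition~\ref{prop:regimes}]
\textit{Step 1: the first iteration.} Apply Lemma~\ref{lem:boost} to $F_0$ with parameters $(t,n,m)=(L/d,n_0,\lfloor\delta d\rfloor)$, where $L,n_0,\delta$ will depend only on $p_0$.

The probability that two rings by time $t$ concern the same coordinate is at most $2L^2/d$. If this does not happen, the walk attempts distinct edges, which under $\bbP$ are independently open with probability $p$. Hence, averaged over $\bbP_0$, the probability that $X_t-X_0$ has at most $2r_0$ non-zero coordinates is at most $4L^2/d+2\PP[\Poi(2Lp_0)\leq2r_0]$.

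Suppose instead that $X_t-X_0$ has more than $2r_0$ non-zero coordinates, $\Pi_t\leq n_0$ and $X_t\in B(z,2r_0)$. Then the support of $z-X_0$ has at most $n_0+2r_0$ elements, and the walk has moved in one of these coordinates. For a given $z$ this has probability at most $2t(n_0+2r_0)$. Therefore
$$\bbE_0H(0)\leq\frac{4L^2}d+2\PP[\Poi(2Lp_0)\leq2r_0]+\PP[\Poi(2L)>n_0]+2L(n_0+2r_0)\delta.$$
Choosing $L$, $n_0$, $\delta$ in this order makes the right-hand side at most $1/40$ for large $d$. Put $r_1:=r_0+n_0$, and only now choose $A$ in Lemma~\ref{lem:base}. If $A$ is large enough, $F_1:=\cT_{L/d}F_0$ has a $(1/20,r_1,\varepsilon_1)$-certificate with
\begin{equation}\label{eq:eps1}
\varepsilon_1:=\big((2d+1)^{2n_0}d^{-A}\big)^{\lfloor\delta d\rfloor}\leq(2d+1)^{-42r_1d}.
\end{equation}

\textit{Step 2: all further iterations.} For $k\geq1$ define
$$w_k:=|B(0,2r_k)|,\qquad r_{k+1}:=r_k+4dw_k^6,\qquad F_{k+1}:=\cT_{w_k^6}F_k.$$
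We have $w_k\geq4dr_k+1\geq21d$. Hence $4r_{k+1}+1\leq w_k^7$ and $w_k^6\leq w_{k+1}\leq w_k^{7d}$. Apply Lemma~\ref{lem:boost} to $F_k$ with $(t,n,m)=(w_k^6,4dw_k^6,w_k)$. By~\eqref{eq:nash} and Chebyshev's inequality, $H\leq3/w_k$ on $\cC$. These errors sum to at most $6/w_1\leq1/20$. So every $F_k$ has a $(1/10,r_k,\varepsilon_k)$-certificate, with a field $a_k$ say, where $\varepsilon_{k+1}:=(w_{k+1}^2\varepsilon_k)^{w_k}$.

Since $w_1\leq(2d+1)^{2r_1}$, inequality~\eqref{eq:eps1} gives $\varepsilon_1\leq w_2^{-3}$. If $\varepsilon_k\leq w_{k+1}^{-3}$, then
\begin{equation}\label{eq:epsk}
\varepsilon_{k+1}\leq w_{k+1}^{-w_k}\leq w_{k+1}^{-21d}\leq w_{k+2}^{-3}.
\end{equation}
By induction,~\eqref{eq:epsk} holds for all $k\geq1$.

\textit{Step 3: conclusion.} For large $n$, let $k=k(n)$ be maximal with $r_k+d\leq n^{1/10}$. Then $w_k^7\geq r_{k+1}+d>n^{1/10}$, so $\varepsilon_k\leq n^{-w_{k-1}/70}$. This decays faster than any power of $n$. By the Borel--Cantelli lemma, almost surely, for every $A'$ and all large $n$ the ball $B(0,n^{A'})$ contains no pair that is bad for $F_{k(n)}$. By Lemma~\ref{lem:average}, uniformly, $P_sa_{k(n)}(x)\leq1/8$ for $s\in[n/4,n]$.

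The function $F_k$ is obtained from $F$ by applying operators $\cT$ whose times add up to some $t'\leq r_k$. Given $t\in[n/2,n]$, put $s:=t-t'\geq n/4$. With probability at least $3/4$, neither walk makes more than $n^2$ jumps by time $s$. In that case $|X_s-Y_s|_1>2r_k$ and $(X_s,Y_s)$ is not bad. Repeated use of~\eqref{eq:dp} gives
$$\EE F(X_t,Y_t)\geq\EE F_k(X_s,Y_s)\geq3/4-P_sa_k(x)-P_sa_k(y)\geq1/2.$$
The proposition follows with $c_2:=\min\{c_3,1\}/2$.
\end{proof}

\subsection{The covariance of the difference}
For a co-adapted coupling, define the martingale
$$R_t:=\Phi(X_t)-\Phi(Y_t).$$
The next lemma says that a fixed fraction of its coordinates cannot be kept still, and that the lattice limits the correlations between coordinates.

\begin{lemma}\label{lem:cov}
Let $c_1:=c_2/16$. Uniformly, if $|x-y|_1\geq n^3$, then for every coupling in $\cV(x,y)$ the matrix $\Sigma:=n^{-1}\EE[(R_n-R_0)(R_n-R_0)^\top]$ satisfies
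\begin{equation}\label{eq:cov}
\begin{gathered}
\max_i\Sigma_{ii}\leq24,\qquad\#\{i:\Sigma_{ii}\geq c_1\Delta\}\geq c_1d,\\
v\cdot\Sigma v\leq40\sum_i(\Sigma_{ii}+\Delta)v_i^2\quad\text{for all }v\in\bbR^d.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let primes denote the martingales associated with $Y$, so that $R-R_0=(N-N')+(K-K')$. Put $\gamma:=c_2\Delta/64$. If $C_0$ is large, Lemma~\ref{lem:energy} and~\eqref{eq:K} give $\EE(v\cdot(K_n-K'_n))^2\leq4\gamma|v|^2n$. The numbers $\alpha_i:=n^{-1}\EE(e_i\cdot(N_n-N'_n))^2$ are at most $8$, and so
\begin{equation}\label{eq:diag}
\alpha_i/2-4\gamma\leq\Sigma_{ii}\leq2\alpha_i+8\gamma\leq24.
\end{equation}
The martingale $N-N'$ is a compensated sum of jumps, each of which has at most two non-zero coordinates. Comparing quadratic variations gives $\EE(v\cdot(N_n-N'_n))^2\leq2n\sum_i\alpha_iv_i^2$. Hence
$$v\cdot\Sigma v\leq\sum_i(4\alpha_i+8\gamma)v_i^2\leq\sum_i(8\Sigma_{ii}+40\gamma)v_i^2.$$

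It remains to bound many $\alpha_i$ from below. Let $J$ and $J'$ count the jumps of $X$ and $Y$ in direction $+e_i$. Their intensities are $\omega(X_{t-},X_{t-}+e_i)$ and $\omega(Y_{t-},Y_{t-}+e_i)$. Whenever exactly one of $J,J'$ jumps, the $i$-th coordinate of $N-N'$ jumps by at least one in modulus. Its quadratic variation therefore dominates the total variation of $J-J'$. Integrating the sign of the difference of the intensities against $J-J'$ yields
$$\alpha_i\geq\frac{(1-\kappa)m_i}2,\qquad\text{where}\quad m_i:=\frac2n\int_{n/2}^n\EE|Z_i(X_t)-Z_i(Y_t)|\,\dd t.$$
Proposition~\ref{prop:regimes} gives $\sum_im_i\geq c_2qd$. Since $\bbE_0Z_i(0)\leq2q$, Lemma~\ref{lem:average} gives $m_i\leq5q$. Thus $m_i\geq c_2q/2$ for at least $c_2d/10$ indices. For these,~\eqref{eq:diag} gives $\Sigma_{ii}\geq c_2\Delta/8-4\gamma=c_1\Delta$.
\end{proof}

\subsection{The Bellman inequality}
We now construct one function that is superharmonic for every covariance allowed by~\eqref{eq:cov}. Set
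$$\epsilon:=10^{-4}c_1^2,\qquad\beta:=\epsilon c_1^2d\sqrt\Delta/8,$$
and take $C_0$ so large that $\beta\geq3$.

\begin{lemma}\label{lem:bellman}
There is a smooth positive function $h$ on $\bbR^d\setminus\{0\}$, homogeneous of degree $-\beta$, such that
$$\tr\left(\Sigma\nabla^2h(z)\right)\leq-c_*|z|^{-\beta-2}$$
for all $z\neq0$ and all positive semidefinite $\Sigma$ satisfying~\eqref{eq:cov}.
\end{lemma}

\begin{proof}
Let $g(r):=\epsilon\big(\sqrt{\Delta+r^2}+r^2\big)$ and $G(y):=\sum_ig(y_i)$. Then $g'(r)^2\leq\epsilon^2(2+8r^2)$ and
$$g''(r)=\frac{\epsilon\Delta}{(\Delta+r^2)^{3/2}}+2\epsilon,\qquad rg'(r)=\frac{\epsilon r^2}{\sqrt{\Delta+r^2}}+2\epsilon r^2.$$
By~\eqref{eq:cov},
$$\nabla G\cdot\Sigma\nabla G\leq\epsilon^2\sum_i\left(80\Sigma_{ii}+80\Delta+8000y_i^2\right).$$
Since $8000\epsilon\leq2$, the quantity $\Lambda(y):=\tr(\Sigma\nabla^2G)-\nabla G\cdot\Sigma\nabla G+y\cdot\nabla G$ satisfies
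$$\Lambda(y)\geq\epsilon\sum_i\left(\frac{\Sigma_{ii}\Delta}{(\Delta+y_i^2)^{3/2}}+\frac{y_i^2}{\sqrt{\Delta+y_i^2}}\right)-80\epsilon^2d\Delta.$$
If $\Sigma_{ii}\geq c_1\Delta$, the $i$-th summand is at least $c_1\sqrt\Delta/3$: use its first term when $y_i^2\leq\Delta$ and its second term otherwise. Consequently $\Lambda\geq\epsilon c_1^2d\sqrt\Delta/4=2\beta\geq\beta+3$.

The function $u(z,t):=t^{-1-\beta/2}\exp(-G(z/\sqrt t))$ therefore satisfies
$$\tr(\Sigma\nabla^2u)-2\,\partial_tu=\frac ut\left(\beta+2-\Lambda(z/\sqrt t)\right)\leq-\frac ut.$$
Define $h(z):=\int_0^\infty u(z,t)\,\dd t$, which is homogeneous of degree $-\beta$. Locally uniformly in $z\neq0$, the function $u$ and its spatial derivatives are $O(\te^{-c_*/t})$ as $t\downarrow0$ and $O(t^{-1-\beta/2})$ as $t\to\infty$. Integrating the last display gives $\tr(\Sigma\nabla^2h)\leq-\int_0^\infty t^{-1}u\,\dd t$. This integral is positive, continuous and homogeneous of degree $-\beta-2$.
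\end{proof}

Fix $x\in\cC$, let $y\in\cC$, and put $n:=|x-y|_1$. Divide time into deterministic blocks $[t_k,t_{k+1}]$ by
$$s_0:=n,\qquad\ell_k:=\lfloor s_k^{1/16}\rfloor,\qquad s_{k+1}:=s_k+\ell_k,\qquad t_k:=s_k-n.$$
Let $\iota$ be the first $k$ such that $|R_{t_k}|<s_k^{1/4}$ or one of $X_{t_k},Y_{t_k}$ lies outside $B(0,s_k^2)$. If $n$ is large and $k<\iota$, then both walkers lie in $B(0,\ell_k^{40})$ and, by~\eqref{eq:polylog}, are at distance at least $\ell_k^3$. So Lemma~\ref{lem:cov} applies to the $k$-th block, conditionally on $\cF_{t_k}$.

\begin{proposition}\label{prop:escape}
For almost every $\omega$, every $x\in\cC$ and all $y\in\cC$ with $n=|x-y|_1$ large, every coupling in $\cV(x,y)$ satisfies
$$\PP[\iota<\infty]+\PP[\tau<\infty]\leq C_*n^{-\beta/4}.$$
\end{proposition}

\begin{proof}
Modify $h$ on the unit ball so that it is smooth and positive on $\bbR^d$. It is then comparable to $(1+|z|)^{-\beta}$. On $\{k<\iota\}$, write $z:=R_{t_k}$ and $W:=R_{t_{k+1}}-z$. Given $\cF_{t_k}$, the vector $W$ is centred. By~\eqref{eq:polylog} and the bound $2d$ on the jump rates, its $j$-th moment is $O(\ell_k^j)$ for each $j$.

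The remainder in the second-order Taylor expansion of $h(z+W)$ is $O(|z|^{-\beta-3}|W|^3)$ if $|W|\leq|z|/2$, and $O(|W|^2)$ otherwise. As $\ell_k^4\leq|z|$, its conditional expectation is
$$O(\ell_k^3|z|^{-\beta-3})=o(\ell_k|z|^{-\beta-2}).$$
Lemmas~\ref{lem:cov} and~\ref{lem:bellman} now give, for large $n$,
$$\EE[h(R_{t_{k+1}})\,|\,\cF_{t_k}]\leq h(z)\left(1-c_*\ell_k|z|^{-2}\right)\qquad\text{on }\{k<\iota\}.$$
The process $V_k:=s_k^{\beta/4}h(R_{t_k})$ therefore satisfies, on the same event,
$$\EE[V_{k+1}\,|\,\cF_{t_k}]-V_k\leq V_k\ell_k\left(C_*s_k^{-1}-c_*|z|^{-2}\right)\leq C_*\ell_ks_k^{-1-\beta/4},$$
because the middle expression is positive only if $|z|^2\geq c_*s_k$. The right-hand sides sum to $O(n^{-\beta/4})$, and $V_0=O(n^{-3\beta/4})$. By optional stopping and Fatou's lemma, $\EE[V_\iota I_{\{\iota<\infty\}}]=O(n^{-\beta/4})$. Since $V_k\geq c_*$ whenever $|R_{t_k}|<s_k^{1/4}$, we get
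$$\PP\left[\iota<\infty,\ |R_{t_\iota}|<s_\iota^{1/4}\right]=O(n^{-\beta/4}).$$

By Poisson tail bounds, outside an event of probability at most $2\sum_k\exp(-s_k^{1/8})$, each walk makes at most $s_k^{1/8}$ jumps in the $k$-th block, for every $k$. In that case $X_{t_k},Y_{t_k}\in B(0,s_k^2)$ for all $k$. If in addition $\iota=\infty$, then $|X_{t_k}-Y_{t_k}|\geq s_k^{1/4}/2>2s_k^{1/8}$ for all $k$, so the walks never meet.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tracking}(b)}
Let $y$ be so far from $x$ that $\PP[\iota=\infty]\geq1/2$ for every coupling. Orthogonality of martingale increments and~\eqref{eq:cov} give
$$\EE|R_T|^2\geq\sum_{k:\,t_{k+1}\leq T}c_1^2d\Delta\,\ell_k\,\PP[\iota>k]\geq\tfrac12c_1^2d\Delta\,(T-o(T)).$$
By~\eqref{eq:polylog}, $\EE|\chi(X_T)|^2+\EE|\chi(Y_T)|^2=o(T)$, and the lower bound follows.

For the upper bound, drive both walks by the same clocks. Then $X_T-Y_T=x-y+\xi_T-\xi'_T$. Apply~\eqref{eq:xi} at time $\lfloor T\rfloor$, together with Jensen's inequality. \hfill$\Box$

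%=====================================================================
\section{Coupling}\label{sec:coupling}

\subsection{The coordinatewise mirror coupling}
Our couplings are concatenations of two kinds of move. In a \textit{trial of size $r$}, the walks run independently for time $r^2$. Their chance of meeting is bounded below by~\eqref{eq:trial}.

A \textit{stage of length $n$} from $(x,y)$ is defined as follows. Write $u:=x-y=u^\circ+U_0$, where $u^\circ\in\{0,1\}^d$ and $U_0\in(2\bbZ)^d$. Let $U^i$ be the process $U_0^i+2S^i$, stopped on reaching $0$, where $S$ is the free walk of the clocks of $X$. Drive $Y$ by the same clocks and marks, but interchange the clocks $e_i$ and $-e_i$ until $U^i$ is absorbed. The interchange is predictable, so the clocks of $Y$ are again independent $(\cF_t)$-Poisson clocks and the coupling is co-adapted. At the end of the stage,
\begin{equation}\label{eq:stage}
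X_n-Y_n=u^\circ+U_n+\xi_n-\xi'_n.
\end{equation}
The processes $U^i/2$ are independent simple random walks absorbed at $0$. Each $|U^i|$ is thus a martingale, and the reflection principle gives
\begin{equation}\label{eq:U1}
\EE|U_n|_1\leq2|u|_1,\qquad\PP[U_n\neq0]\leq C|u|_1/\sqrt n.
\end{equation}
A standard normal variable exceeds $a\geq0$ in modulus with probability at least $\te^{-C(a+a^2)}$. Hence, by the invariance principle, as $n\to\infty$ with $|u|/\sqrt n$ bounded,
\begin{equation}\label{eq:U2}
\PP[U_n=0]\geq\exp\left(-C|u|_1/\sqrt n-C|u|^2/n\right)-o(1).
\end{equation}
In the rest of this section we write $\lambda:=d\sqrt\Delta$.

\subsection{Proofs of Theorems~\ref{thm:coupling}(a) and~\ref{thm:tracking}(a)}
Assume~\eqref{W}, so that $\lambda\leq\sqrt{c_0}$. Fix $x,y\in\cC$, let $n$ be large, and put $r:=n^{1/(2d)}\geq|x-y|_1$.

Suppose the walkers lie in $B(0,n^{11})$ at $\ell^1$ distance $\rho>r$, and run a stage of length $\lceil\rho^2/\lambda\rceil$. By~\eqref{eq:xi}, each error $\xi$, $\xi'$ has expected $\ell^1$ norm at most $C\sqrt\lambda\,\rho$. By~\eqref{eq:stage}, \eqref{eq:U1} and the Cauchy--Schwarz inequality, the new distance $\rho'$ satisfies
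\begin{equation}\label{eq:contract}
\EE\sqrt{\rho'}\leq\sqrt d+C\lambda^{1/4}\sqrt\rho\leq\tfrac12\sqrt\rho,
\end{equation}
provided $c_0$ is a small enough absolute constant and $n$ is large.

A \textit{round} consists of a trial of size $r$, followed by such stages until the distance is again at most $r$. Perform $n$ rounds. Halt early if the walks meet, or if one of them is outside $B(0,n^{11})$ at the start of a move. After the scheme ends, let the walks move together if they have met and independently otherwise.

Within a round, let $\rho_k$ be the distance after the trial and $k$ stages. Given the past of the round, $\EE\sqrt{\rho_0}\leq C_*r$. By~\eqref{eq:contract}, $2^k\sqrt{\rho_k}$, stopped when the round ends or the scheme halts, is a supermartingale. The probability that it exceeds $n^2$ in some round is therefore $O(r/n)$. If it never does, every round has at most $2\log_2n+1$ stages, each of length at most $\lceil n^8/\lambda\rceil$, and the scheme ends before time $n^{10}$. The probability that a walk leaves $B(0,n^{11})$ by that time tends to zero. Finally, by~\eqref{eq:trial}, the probability that $n$ trials take place and all fail is at most $(1-c_*n^{-1/2})^n$.

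Thus from every pair of points of $\cC$ some co-adapted coupling meets, by a finite deterministic time, with probability at least $1/2$. Restarting after each failure gives a successful co-adapted coupling. This proves Theorem~\ref{thm:coupling}(a).

Let the walks move together after $\tau$. By~\eqref{eq:xi}, $\EE|X_T-Y_T|^4=O(T^2)$. Hence $\EE|X_T-Y_T|^2\leq C_*T\,\PP[\tau>T]^{1/2}=o(T)$, which is Theorem~\ref{thm:tracking}(a). \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:coupling}(b)}
Proposition~\ref{prop:escape} gives $m(x,y)\leq|x-y|^{-\beta/5}$ for all distant $y$. This is the upper bound.

For the lower bound, put $n:=\lceil|x-y|\rceil$ and note that $\lambda\geq1$. Suppose the walkers lie in $B(0,n^3)$ at Euclidean distance at most $\rho$, where $n^{1/d}\leq\rho\leq n$. Run a stage of length $t:=\lfloor\rho^2/(C_1d\Delta)\rfloor$. By~\eqref{eq:xi} and Markov's inequality, the absolute constant $C_1$ can be chosen so that
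$$\PP[|\xi_t|>\rho/5]+\PP[|\xi'_t|>\rho/5]\leq2\te^{-2d}.$$
Since $|u|_1\leq\sqrt d\,\rho$ and $d\Delta\leq\lambda$, inequality~\eqref{eq:U2} gives $\PP[U_t=0]\geq\te^{-C_2\lambda}-o(1)$, with $C_2$ absolute.

Assume first that $C_2\lambda\leq d$. By~\eqref{eq:stage}, with probability at least $\frac12\te^{-C_2\lambda}$ the stage ends at distance at most $\sqrt d+2\rho/5\leq\rho/2$ and neither walk makes more than $4dt$ jumps. Use this for $\rho=n,n/2,n/4,\ldots$, until $\rho<n^{1/d}$. There are at most $\log_2n$ stages. While they succeed, the walks make $O(n^2)$ jumps in total and so remain in $B(0,n^3)$. Finish with a trial of size $n^{1/d}$. For large $n$ we obtain
$$m(x,y)\geq\left(\tfrac12\te^{-C_2\lambda}\right)^{\log_2n}c_*n^{-1}\geq|x-y|^{-C\lambda}.$$
If $C_2\lambda>d$, a single trial of size $n$ gives $m(x,y)\geq c_*n^{-d}\geq|x-y|^{-C\lambda}$. \hfill$\Box$

%=====================================================================
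\section{Counterexamples}\label{sec:counter}

By~\eqref{eq:LCLT}, the total variation distance between $P_t(x,\cdot)$ and $P_t(y,\cdot)$ tends to zero for all $x,y\in\cC$. (The mass outside the range of~\eqref{eq:LCLT} is negligible; see Section~\ref{app:average}.) Successful couplings therefore always exist if they need not be co-adapted~\cite{Griffeath,Lindvall}. Theorem~\ref{thm:coupling}(b), applied first with $\kappa=0$ and then with $p=1/2$, $\kappa=1-\varepsilon$, gives the following.

\begin{corollary}
On each of the following weighted graphs, random walks from any two points have a successful coupling, but for each $x$ there are only finitely many $y$ for which they have a successful co-adapted coupling.
\begin{enumerate}[(a)]
\item Almost every infinite cluster of bond percolation on $\bbZ^d$, for any fixed $p\in(0,1)$ and all sufficiently large $d$.
\item The lattice $\bbZ^d$ with almost every i.i.d.\ uniform choice of conductances from $\{1-\varepsilon,1\}$, for $0<\varepsilon\leq1/2$ and $d\geq C\varepsilon^{-1/2}$.
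\end{enumerate}
\end{corollary}

The weighted graphs in~(b) satisfy the parabolic Harnack inequality at every scale and location~\cite{Delmotte}. The failure of co-adapted coupling also holds for the discrete-time walk with kernel $\hat P$. Indeed, a co-adapted coupling of two such walks, run with one Poisson clock of rate $2d$, belongs to $\cV(x,y)$.

%=====================================================================
\appendix
\section{Proofs of Lemmas~\ref{lem:average},~\ref{lem:energy} and~\ref{lem:moments}}\label{sec:app}

\subsection{Proof of Lemma~\ref{lem:average}}\label{app:average}
Fix $A$ and normalise so that $\|f_n\|_\infty\leq1$. It suffices to obtain the error $O(n^{-1/10})$. Let $g_n(y)$ be the indicator that $y$ is joined to distance $\lfloor n^{1/10}\rfloor$ by edges of positive conductance. The radius of a finite supercritical cluster has an exponential tail~\cite[\S8.4]{Grimmett}. So almost surely $g_n=I_\cC$ on $B(0,n^{A+2})$ for large $n$.

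Partition $\bbZ^d$ into cubes of side $\lceil n^{1/4}\rceil$, and split each cube into residue classes modulo $\lceil3n^{1/10}\rceil$. Each class has at least $c_*n^{9/20}$ points, and the values of $f_ng_n$ on it are independent. Hoeffding's inequality and the Borel--Cantelli lemma show that, for large $n$, the average of $f_nI_\cC$ over every cube inside $B(0,n^{A+2})$ equals $\theta\,\bbE_0f_n(0)+O(n^{-1/10})$.

For $t\in[n^{3/4},n]$, replacing $\bar p_t(\cdot-x)$ by its average on each cube changes it by $O(n^{1/4}t^{-1/2})=O(n^{-1/8})$ in $\ell^1$. Summing~\eqref{eq:LCLT} therefore gives
$$\sum_{y\in\cC\cap B(x,t)}P_t(x,y)f_n(y)=\bbE_0f_n(0)+O(n^{-1/10}).$$
The case $f_n\equiv1$ shows that $P_t(x,\cdot)$ has mass $O(n^{-1/10})$ outside $B(x,t)$. \hfill$\Box$

\subsection{Proof of Lemma~\ref{lem:energy}}
\textit{Step 1: reduction to percolation.} Define the effective conductivity by
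$$\bar a:=\inf_f\bbE\sum_i\omega_i(\delta_{i1}+\nabla_if)^2,$$
where $f$ ranges over bounded fields. Let $a_d(p)$ be its value for $\kappa=0$. It is non-decreasing in $p$. We recall the standard construction of the corrector~\cite{BB,DFGW}: on the edges of $\cC$, the gradient of $\chi_1$ is an $L^2$ limit of gradients of bounded fields, and it minimises the same functional restricted to $\{0\in\cC\}$. The minimum is positive, and by orthogonality it equals $\bbE[\omega_1I_{\{0\in\cC\}}]-\Gamma$.

Testing with fields $fI_\cC$ therefore gives $\bar a\leq\bbE\omega_1-\Gamma$. Since $\bbE\nabla_1f=0$ and $\omega=\kappa+(1-\kappa)I_{\{\text{open}\}}$, we also have $\bar a\geq\kappa+(1-\kappa)a_d(p)$. Hence
$$\Gamma\leq(1-\kappa)(p-a_d(p)).$$
We will prove that
\begin{gather}
p-a_d(p)\leq Cq(q+1/d)\qquad\text{if }q\leq1/10,\label{eq:cond1}\\
\liminf_{d\to\infty}a_d(p)\geq p\qquad\text{for each }p\in(0,1).\label{eq:cond2}
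\end{gather}
The first assertion of the lemma follows from~\eqref{eq:cond1}, because $p-a_d(p)\leq10q$ if $q>1/10$. The second follows from~\eqref{eq:cond1} for $q\leq q_0(\delta)$. For the other values of $q$ it follows from~\eqref{eq:cond2}, which by monotonicity in $p$ is uniform on $[p_0,1-q_0]$.

\textit{Step 2: averaging flows.} A \textit{flow} is a family of square-integrable fields $j_i$, where $j_i(x)$ is the current from $x$ to $x+e_i$, that vanishes on closed edges and satisfies $\sum_i(j_i(x)-j_i(x-e_i))=0$. We omit the argument $x=0$. A \textit{unit flow} has $\bbE j_1=1$. Since $\bbE\sum_ij_i\nabla_if=0$, the Cauchy--Schwarz inequality gives $1/a_d(p)\leq\bbE\sum_ij_i^2$ for every unit flow.

Let $j$ be a unit flow in dimension $1+k$, and let $d\geq1+mk$. Choose $m$ disjoint groups of $k$ directions among $e_2,\ldots,e_d$. For each group, use the rule $j$ in every translate of the sublattice spanned by $e_1$ and that group. Average the resulting $m$ unit flows on $\bbZ^d$. The $m$ sublattices through the origin share only the line $\bbZ e_1$. So their currents on the edge $\{0,e_1\}$ are conditionally i.i.d.\ given the $\sigma$-field $\cL$ generated by the edges of this line. Every other direction is used by at most one flow. It follows that
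\begin{equation}\label{eq:flows}
\frac1{a_d(p)}\leq\bbE\left(\bbE[j_1|\cL]\right)^2+\frac1m\,\bbE\sum_{i=1}^{1+k}(j_i-\delta_{i1})^2.
\end{equation}

\textit{Step 3: proof of~\eqref{eq:cond1}.} Take $k=1$. Join two faces of $\bbZ^2$ if the edge between them is closed. The component of a face has radius at least $r\in\bbN$ with probability at most $4\cdot3^{r-1}q^r$. Assign to each face the mean second coordinate of the centres of the faces in its component. Let the current on an oriented edge be the value on its left minus the value on its right. This is a unit flow, and $\bbE\sum_i(j_i-\delta_{i1})^2\leq Cq$.

The centred variable $W:=j_1-1$ equals $-1$ if $\{0,e_1\}$ is closed. If this edge is open, then $W=0$ unless one of the six other sides of the two adjacent faces is closed. Those sides are independent of $\cL$, so in this case $(\bbE[W|\cL])^2\leq6q\,\bbE[W^2|\cL]$. Now~\eqref{eq:flows}, with $m=d-1$, gives $1/a_d(p)\leq1+q+Cq^2+Cq/d$. This implies~\eqref{eq:cond1}.

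\textit{Step 4: proof of~\eqref{eq:cond2}.} Choose $k\geq2$ with $p>p_c(\bbZ^{1+k})$, and work in $\bbZ^{1+k}$. A unit flow exists: normalise the current $\omega_i\nabla_i\Phi_1$ on the infinite cluster. Let $\cG\supset\cL$ be generated by all edges parallel to $e_1$, and let $\cH$ be the $L^2$ closure of the space $\{\bbE[j_1|\cG]:j\text{ is a flow}\}$. Put $o(x):=1-Z_1(x)$. We claim that $o(0)\in\cH$.

Let $f$ be the field for which $f(0)$ is $o(0)$ minus its projection onto $\cH$. It is $\cG$-measurable, vanishes where $o$ does, and satisfies $\bbE[f(0)j_1]=0$ for every flow. Fix $z=ne_2$ with $n\geq1$. For each $x$, if the boundary of the rectangle with corners $x,\ x+e_1,\ x+z+e_1,\ x+z$ is open, send the current $f(x)-f(x+z)$ around it in this order. The sum over $x$ is a flow. By stationarity, the orthogonality relation for this flow reads
$$p^{2n}\,\bbE\left[(f(0)-f(z))^2\,o(0)\,o(z)\right]=0.$$
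Thus $f(0)o(ne_2)=f(ne_2)o(0)$ for all $n$. Averaging over $n$, the ergodic theorem shows that $f(0)$ is a constant multiple of $o(0)$. Orthogonality to a unit flow forces the constant to be zero, which proves the claim.

Consequently there are unit flows for which $\bbE[j_1|\cG]$ is arbitrarily close to $o(0)/p$ in $L^2$. By Jensen's inequality, the first term in~\eqref{eq:flows} is then at most $1/p$ plus an arbitrarily small error. Letting $m\to\infty$ for each such flow proves~\eqref{eq:cond2}. \hfill$\Box$

\subsection{Proof of Lemma~\ref{lem:moments}}
Let $x\in\cC\cap B(0,n^A)$. The walk leaves $B(0,n^{A+2})$ by time $n$ with probability smaller than any power of $1/n$. By~\eqref{eq:polylog}, we may stop it at the first of the block endpoints below at which it is outside this ball, with negligible effect on all moments considered.

By~\eqref{eq:stationary} and the symmetries of the lattice,
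\begin{equation}\label{eq:annealed}
\bbE_0\EE_0(v\cdot K_t)^2=2\theta^{-1}\Gamma|v|^2t\leq4\Gamma|v|^2t.
\end{equation}
Let $t:=n/\lfloor n^{19/20}\rfloor$ and $D:=\int_0^tb(X_s)\,\dd s$, so that $K_t-D=\chi(X_t)-\chi(X_0)$. The entries of the matrix
$$f_n(z):=t^{-1}\EE_z\left[DD^\top I_{\{\Pi_t\leq n^{1/10}-1\}}\right]$$
satisfy the assumptions of Lemma~\ref{lem:average}. By~\eqref{eq:corrector} and $|X_t-X_0|_1\leq\Pi_t$, we have $\bbE_0\EE_0|K_t-D|^2=o(t)$. Together with~\eqref{eq:annealed} this gives
$$\bbE_0[v\cdot f_n(0)v]\leq(8\Gamma+o(1))|v|^2.$$
By~\eqref{eq:polylog}, for all $z\in\cC\cap B(0,n^{A+2})$,
$$\EE_z(v\cdot K_t)^2\leq2t\,v\cdot f_n(z)v+o(t)|v|^2.$$
Split $[0,n]$ into blocks of length $t$ and add the variances of the increments of $v\cdot K$. The blocks that start before time $n^{3/4}$ contribute $O(n^{3/4}t)|v|^2=o(n)|v|^2$. Lemma~\ref{lem:average} applies to the others and yields~\eqref{eq:K}.

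For~\eqref{eq:xi}, write $\xi_n=M_n-\chi(X_n)+\chi(X_0)$, where $M:=N-S+K$. The martingale $S-N$ is the compensated sum of the rejected jumps. Hence the predictable quadratic variation of $v\cdot(S-N)$ has density $\sum_e(1-\omega(X_s,X_s+e))(v\cdot e)^2$. This is a field of range one, evaluated at $X_s$, whose $\bbP_0$-mean is at most $4\Delta|v|^2$. Lemmas~\ref{lem:average} and~\ref{lem:energy} and inequality~\eqref{eq:K} show that, uniformly,
$$\EE_x(v\cdot M_n)^2\leq C\Delta|v|^2n.$$

Now split $[0,n]$ into blocks with integer lengths of order $n^{1/4}$, and apply this bound to each block. The increments of $v\cdot M$ over the blocks have conditional variances whose sum $s^2$ is at most $C\Delta|v|^2n$. The largest of their moduli, $\delta^*$, satisfies $\|\delta^*\|_{2d}=o(\sqrt n)|v|$. We use the following form of Rosenthal's inequality, due to Hitczenko (see~\cite[Thm~4.1]{Pinelis}): for $r\geq2$, a real discrete-time martingale started at zero has $L^r$ norm at most $C(\sqrt r\,\|s\|_r+r\|\delta^*\|_r)$, with $C$ absolute. Taking $r=2d$ and using~\eqref{eq:polylog}, we get
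$$\EE_x(v\cdot\xi_n)^{2d}\leq(Cd\Delta|v|^2n)^d\qquad\text{for all }v\in\bbR^d.$$
Finally, average over a standard Gaussian vector $v$. The left-hand side becomes $(2d-1)!!\,\EE_x|\xi_n|^{2d}$, where $(2d-1)!!\geq(d/\te)^d$. The mean of $|v|^{2d}$ is at most $(3d)^d$. This proves~\eqref{eq:xi}. \hfill$\Box$

%=====================================================================
\end{document}
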